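# Bases of Bethe Vectors and Triangular Twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tarasov and Varchenko that, for a generic twist and well separated evaluation points, Bethe vectors form a base of a tensor product of irreducible highest weight modules over $\mathfrak{sl}_2$ or $U_q(\mathfrak{sl}_2)$. Multiplying the monodromy matrix by a triangular matrix shows in a few lines that no Bethe vector vanishes. The theorem then follows by counting dimensions.

## Introduction

The algebraic Bethe ansatz looks for eigenvectors of a transfer-matrix among the values of an explicit vector-valued polynomial $w(t)$. If $t$ has distinct coordinates and solves the Bethe ansatz equations, then $w(t)$ is either an eigenvector or zero [BIK], [FT]. The method itself does not say how many solutions there are, which of them give nonzero vectors, or whether these vectors span the space of states.

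Tarasov and Varchenko answered these questions for a generic twist $\kappa$ in [TV1, Theorems 1.2 and 4.2]. In this paper we give a new proof of both theorems, with all their claims and under the same hypotheses. In particular, the highest weights are arbitrary, and the evaluation points are only assumed to be well separated.

The proof in [TV1], which extends [TV2], follows all solutions to the limit $\kappa\to0$; see also [Sl] for spin $1/2$. It shows that solutions are isolated and do not escape to infinity, computes multiplicities to discard diagonal solutions, and finds the limits of Bethe vectors from an explicit formula. It also uses the norm and orthogonality formulae of [Ko], and a second deformation, in the evaluation points.

We keep only the easy part of that argument, the construction of enough solutions for small $\kappa$. The rest is replaced by a direct proof that Bethe vectors are nonzero. Since their eigenvalues are distinct, there is then no room for further solutions.

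For finite-dimensional modules, completeness has also been obtained by separation of variables [S], [MN], and by identifying the Bethe algebra with an algebra of functions defined by Wronskian equations [MTV1], [MTV2]; see also [T]. These works reach special values of the parameters that we do not consider. We need none of their constructions.

Twisting the monodromy matrix by a constant matrix is a classical device. It was used to construct eigenvectors in [RMG], [GLS] and [BS], the last being the closest to our argument. Our contribution is to use such a twist to prove nonvanishing, to do the same in the $q$-deformed case, and to reduce the theorem to this fact. The only results we quote are the eigenvector identity of the algebraic Bethe ansatz, the implicit function theorem, and Chevalley's theorem on constructible sets.

The $\mathfrak{sl}_2$ case occupies the first section. The second section treats $U_q(\mathfrak{sl}_2)$ for $q$ not a root of unity, and the third adapts the argument to roots of unity. The separate results of [TV1] on $\kappa=1$ and on difference equations are not discussed.

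## 1. Completeness of Bethe vectors in $\mathfrak{sl}_2$-modules

Let $e,f,h$ generate $\mathfrak{sl}_2$, with $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$. For $m=1,\dots,n$ let $V_m$ be the irreducible module with highest weight $\Lambda_m\in\mathbb C$ and highest vector $v_m$. It has the base $f^sv_m$, $0\le s<N_m$, where $N_m=2\Lambda_m+1$ if $2\Lambda_m\in\mathbb Z_{\ge0}$, and $N_m=\infty$ otherwise.

Put $V=V_1\otimes\dots\otimes V_n$ and $v=v_1\otimes\dots\otimes v_n$. Then $V=\bigoplus_{k\ge0}V_{[k]}$, where the weight subspace $V_{[k]}$ of *level* $k$ has the base $f^{\nu_1}v_1\otimes\dots\otimes f^{\nu_n}v_n$ labelled by
$$\mathcal Z_k=\{\nu\in\mathbb Z^n\mid 0\le\nu_m<N_m,\ \ \nu_1+\dots+\nu_n=k\}.$$

Fix $z_1,\dots,z_n,\kappa\in\mathbb C$. Writing $e_m,f_m,h_m$ for the generators acting in the $m$-th factor, define
$$T_m(u)=\begin{pmatrix}u-z_m+h_m&f_m\\ e_m&u-z_m-h_m\end{pmatrix},\qquad 
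\mathrm T(u)=T_1(u)\cdots T_n(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}.$$
The *transfer-matrix* is $\mathcal T(u)=A(u)+\kappa D(u)$. The operators $A,D$ preserve the level, $B$ raises it by one, and $C$ lowers it by one. With $x_m=z_m-\Lambda_m$ and $y_m=z_m+\Lambda_m$, the eigenvalues of $A(u)$ and $D(u)$ on $v$ are
$$\alpha(u)=\prod_{m=1}^n(u-x_m),\qquad \delta(u)=\prod_{m=1}^n(u-y_m).$$

Let $R(u,u')=u-u'+P$, where $P$ is the flip of $\mathbb C^2\otimes\mathbb C^2$. It is standard that $M=\mathrm T$ satisfies
$$R(u,u')\,M^{(1)}(u)\,M^{(2)}(u')=M^{(2)}(u')\,M^{(1)}(u)\,R(u,u'),\tag{1.1}$$
where the superscript indicates the copy of $\mathbb C^2$ in which the matrix acts.

Fix $\ell\ge0$. For $t\in\mathbb C^\ell$ put
$$w(t)=B(t_1)\cdots B(t_\ell)\,v\in V_{[\ell]},$$
$$F_a(t)=\alpha(t_a)\prod_{b\ne a}(t_a-t_b-1),\qquad G_a(t)=\delta(t_a)\prod_{b\ne a}(t_a-t_b+1).$$
The *Bethe ansatz equations* are
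$$F_a(t)=\kappa\,G_a(t),\qquad a=1,\dots,\ell.\tag{1.2}$$
A solution is *offdiagonal* if its coordinates are distinct, *admissible* if no $F_a$ or $G_a$ vanishes at it, and *nondegenerate* if the Jacobian of the system is nonzero there. These properties are invariant under permutations of the coordinates. Denote by $\mathfrak C$ the set of permutation orbits of admissible offdiagonal solutions. The vectors $w(t)$ for such solutions are the *Bethe vectors*.

Put $Q_t(u)=\prod_a(u-t_a)$, and define $\tau(u,t)$ by requiring that $Q=Q_t$ satisfy Baxter's equation
$$\tau(u,t)\,Q(u)=\alpha(u)\,Q(u-1)+\kappa\,\delta(u)\,Q(u+1).\tag{1.3}$$

**(1.1) Theorem** ([BIK], [FT]; see also [BS, Section 2]). *Let $M(u)$ be a $2\times2$ matrix of operator-valued polynomials satisfying (1.1). Let $\Omega$ be a vector such that*
$$M_{21}(u)\Omega=0,\qquad M_{11}(u)\Omega=\alpha(u)\Omega,\qquad M_{22}(u)\Omega=\delta(u)\Omega.$$
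*Then $W(t)=M_{12}(t_1)\cdots M_{12}(t_\ell)\,\Omega$ is symmetric in $t$, and for $t$ with distinct coordinates*
$$\bigl(M_{11}(u)+\kappa M_{22}(u)-\tau(u,t)\bigr)W(t)=\sum_{a=1}^\ell\frac{F_a(t)-\kappa G_a(t)}{(u-t_a)\prod_{b\ne a}(t_a-t_b)}\;W(t)\big|_{t_a=u}.$$
*In particular, the left hand side vanishes if $t$ is an offdiagonal solution of (1.2).*

For $M=\mathrm T$ and $\Omega=v$ this gives $\mathcal T(u)w(t)=\tau(u,t)w(t)$. Nothing is asserted here about $w(t)$ being nonzero.

As in [TV1], the points $z_1,\dots,z_n$ are *well separated* if the numbers $x_m+s$, $0\le s<N_m-1$, and $y_m$, taken for all $m$, are pairwise distinct. Since $x_m+N_m-1=y_m$ for finite $N_m$, this implies:

(i) the numbers $x_m+s$, $1\le m\le n$, $0\le s<N_m$, are pairwise distinct;

(ii) $\delta(x_m+s)\ne0$ for $0\le s<N_m-1$.

The word *generic* will mean "outside a finite set depending on the other data".

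**(1.2) Theorem.** *Suppose that $z_1,\dots,z_n$ are well separated and $\kappa$ is generic. Then*

a) *every admissible offdiagonal solution of (1.2) is nondegenerate;*

b) *$w(t)=0$ for every offdiagonal solution $t$ that is not admissible;*

c) *$\#\mathfrak C=\dim V_{[\ell]}$, and the Bethe vectors form a base of $V_{[\ell]}$.*

*Remark.* This is Theorem 1.2 of [TV1]. The solutions in Lemma 1.5 below are those constructed there, and Lemma 1.3 is a standard property of Baxter's equation. The new step is the proof of Lemma 1.4.

The plan is as follows. Different orbits have different eigenvalues (Lemma 1.3), Bethe vectors are nonzero (Lemma 1.4), and there are at least $\dim V_{[\ell]}$ of them (Lemma 1.5). A count of dimensions then gives all three claims.

The first two lemmas use the numbers
$$c_k=(\kappa-1)k-\sum_{m=1}^n(x_m+\kappa y_m),$$
which are pairwise distinct for $\kappa\ne1$. They arise in two ways.

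- The coefficient of $u^{n-1}$ in $\mathcal T(u)$ is $\sum_m(h_m-z_m)-\kappa\sum_m(h_m+z_m)$. It acts on $V_{[k]}$ as $c_k$.
- If a nonzero polynomial $Q$ of degree $k$ satisfies (1.3), then $c_k$ is the coefficient of $u^{n-1}$ in the expansion of $\tau(u,t)$ at infinity, because $Q(u\pm1)/Q(u)=1\pm k/u+O(u^{-2})$. Taking $Q=Q_t$, we see that this coefficient is $c_\ell$.

**(1.3) Lemma.** *Let $\kappa\ne1$ and $t,t'\in\mathbb C^\ell$. If $\tau(u,t)=\tau(u,t')$, then $t$ and $t'$ lie in the same orbit.*

*Proof.* The polynomial $Q_t-Q_{t'}$ satisfies (1.3). If it were nonzero, its degree $k<\ell$ would obey $c_k=c_\ell$, which is impossible. $\square$

**(1.4) Lemma.** *Let $\kappa\ne1$. Then $w(t)\ne0$ for every admissible offdiagonal solution $t$.*

*Proof.* For any numerical matrix $K$, the matrix $K\otimes K$ commutes with $R(u,u')$. Hence
$$M(u)=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mathrm T(u)=\begin{pmatrix}A(u)+C(u)&B(u)+D(u)\\ C(u)&D(u)\end{pmatrix}$$
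satisfies (1.1). Since $C(u)v=0$, Theorem 1.1 applies with $\Omega=v$. It says that
$$W=\bigl(B(t_1)+D(t_1)\bigr)\cdots\bigl(B(t_\ell)+D(t_\ell)\bigr)v$$
obeys
$$\bigl(\mathcal T(u)+C(u)\bigr)W=\tau(u,t)\,W.\tag{1.4}$$
Write $W=W_0+\dots+W_\ell$ with $W_k\in V_{[k]}$. Then $W_\ell=w(t)$, and $W_0=\delta(t_1)\cdots\delta(t_\ell)\,v$ is nonzero by admissibility.

Take the largest $k$ with $W_k\ne0$. As $C(u)$ lowers the level, the component of level $k$ in (1.4) is $\mathcal T(u)W_k=\tau(u,t)W_k$. The coefficient of $u^{n-1}$ gives $c_k=c_\ell$. So $k=\ell$, that is, $w(t)\ne0$. $\square$

**(1.5) Lemma.** *Assume (i) and (ii). For generic $\kappa$, system (1.2) has at least $\dim V_{[\ell]}$ orbits of nondegenerate admissible offdiagonal solutions.*

*Proof.* Fix $\nu\in\mathcal Z_\ell$. Label the unknowns and the equations by the pairs $(m,s)$, $0\le s<\nu_m$, in lexicographical order. Let $t^\nu$ be the point with coordinates $t_{m,s}=x_m+s$. By (i), its coordinates are distinct, and different $\nu$ give different orbits.

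The linear factors of $F_{m,s}$ are $t_{m,s}-x_k$ and $t_{m,s}-t_{k,r}-1$. At $t^\nu$ they take the values $(x_m+s)-(x_k+j)$, with $j=0$ and $j=r+1$ respectively. In both cases $j<N_k$. So by (i) exactly one factor vanishes, namely
$$t_{m,0}-x_m\quad\text{if } s=0,\qquad t_{m,s}-t_{m,s-1}-1\quad\text{if } s>0.$$
Thus $t^\nu$ solves (1.2) at $\kappa=0$, and the Jacobi matrix there is triangular with nonzero diagonal entries. By the implicit function theorem, $t^\nu$ extends to a solution $t^\nu(\kappa)$ for small $\kappa$. By continuity these solutions are nondegenerate and offdiagonal, and they lie in different orbits.

We check that $t^\nu(\kappa)$ is admissible for small $\kappa\ne0$. The linear factors of $G_{m,s}$ are $t_{m,s}-y_k$ and $t_{m,s}+1-t_{k,r}$. By (ii) and (i), the only one that can vanish near $t^\nu$ is $t_{m,s}+1-t_{m,s+1}$. It is present only if $s+1<\nu_m$, and then it divides $F_{m,s+1}$. So at $t^\nu(\kappa)$ we have $G_{m,\nu_m-1}\ne0$, and
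$$G_{m,s+1}\ne0\ \Longrightarrow\ F_{m,s+1}=\kappa\,G_{m,s+1}\ne0\ \Longrightarrow\ G_{m,s}\ne0.$$
Hence no $G_{m,s}$ vanishes, and by (1.2) no $F_{m,s}$ does. This proves the lemma for all small $\kappa\ne0$.

Finally, let $d=\dim V_{[\ell]}$. Consider the tuples $(\kappa,t^1,\dots,t^d)$ in which $t^1,\dots,t^d$ are nondegenerate admissible offdiagonal solutions from different orbits. They form a constructible set. By Chevalley's theorem [H, Theorem 3.16], the image of a constructible set under a polynomial map is constructible, so the projection to the $\kappa$-line is finite or has finite complement. We have just shown that it is infinite. $\square$

*Proof of Theorem 1.2.* Let $\kappa\ne1$ be as in Lemma 1.5, and let $t^1,\dots,t^d$ be the solutions it provides, $d=\dim V_{[\ell]}$. By Lemmas 1.4 and 1.3, the vectors $w(t^i)$ are nonzero eigenvectors of $\mathcal T(u)$ whose eigenvalues are distinct functions of $u$. Hence they are linearly independent and form a base of $V_{[\ell]}$.

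Let $t$ be any offdiagonal solution with $w(t)\ne0$. Then $w(t)$ is an eigenvector in $V_{[\ell]}$, so $\tau(u,t)=\tau(u,t^i)$ for some $i$. By Lemma 1.3, $t$ is a permutation of $t^i$, and is therefore admissible and nondegenerate. This proves b). By Lemma 1.4, every admissible offdiagonal solution is such a $t$, which proves a) and c). $\square$

*Remark.* Lemmas 1.3 and 1.4 impose no condition on $z_1,\dots,z_n$. So for all evaluation points and all $\kappa\ne1$ the Bethe vectors are linearly independent, and $\#\mathfrak C\le\dim V_{[\ell]}$.

## 2. Completeness of Bethe vectors in $U_q(\mathfrak{sl}_2)$-modules

Let $q\ne0$ and $q^2\ne1$. The algebra $U_q(\mathfrak{sl}_2)$ has generators $e,f,q^{\pm h}$ and relations
$$q^he\,q^{-h}=qe,\qquad q^hf\,q^{-h}=q^{-1}f,\qquad [e,f]=\frac{q^{2h}-q^{-2h}}{q-q^{-1}}.$$
In this section $q$ is not a root of unity. Let $V_m$ be the irreducible highest weight module with $q^hv_m=q^{\Lambda_m}v_m$. Put $N_m=\dim V_m$ and $\Lambda=\sum_m\Lambda_m$. For nonzero $z_1,\dots,z_n$ put
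$$T_m(u)=\begin{pmatrix}uq^{h_m}-z_mq^{-h_m}&(q-q^{-1})\,uf_m\\ (q-q^{-1})\,z_me_m&uq^{-h_m}-z_mq^{h_m}\end{pmatrix}.$$
Define $V_{[k]}$, $\mathcal Z_k$, $\mathrm T(u)$, $\mathcal T(u)$ and $w(t)$ as before. Now
$$\alpha(u)=q^{\Lambda}\prod_m(u-x_m),\qquad \delta(u)=q^{-\Lambda}\prod_m(u-y_m),\qquad x_m=q^{-2\Lambda_m}z_m,\quad y_m=q^{2\Lambda_m}z_m.$$
The matrix $\mathrm T(u)$ satisfies (1.1) with
$$\begin{aligned}R(u,u')={}&(qu-q^{-1}u')(E_{11}\otimes E_{11}+E_{22}\otimes E_{22})+(u-u')(E_{11}\otimes E_{22}+E_{22}\otimes E_{11})\\&+(q-q^{-1})(u\,E_{12}\otimes E_{21}+u'E_{21}\otimes E_{12}),\end{aligned}$$
where $E_{ij}$ are the matrix units. The Bethe ansatz equations are (1.2) with
$$F_a(t)=\alpha(t_a)\prod_{b\ne a}(t_a-q^2t_b),\qquad G_a(t)=\delta(t_a)\prod_{b\ne a}(q^2t_a-t_b).$$
Only points $t$ with nonzero coordinates are considered. The function $\tau(u,t)$ is defined by requiring that $Q=Q_t$ satisfy
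$$\tau(u,t)\,Q(u)=q^{\ell}\alpha(u)\,Q(q^{-2}u)+\kappa\,q^{-\ell}\delta(u)\,Q(q^2u).\tag{2.1}$$

**(2.1) Theorem** ([BIK], [FT]). *For any nonzero $q$ with $q^2\ne1$, Theorem 1.1 holds for these $R,\alpha,\delta,F_a,G_a,\tau$, with the $a$-th term of the sum multiplied by $(q-q^{-1})\,q^{1-\ell}\,t_a$.*

The points $z_1,\dots,z_n$ are *well separated* if the numbers $q^{2s}x_m$, $0\le s<N_m-1$, and $y_m$, taken for all $m$, are pairwise distinct. For finite $N_m$ we have $q^{2(N_m-1)}x_m=y_m$. Hence (i) and (ii) hold with $q^{2s}x_m$ in place of $x_m+s$. From now on (i) and (ii) are read in this way.

**(2.2) Theorem.** *Suppose that $q$ is not a root of unity, $z_1,\dots,z_n$ are well separated and $\kappa$ is generic. Then claims a), b), c) of Theorem 1.2 hold.*

*Remark.* This is Theorem 4.2 of [TV1].

We prove the same three lemmas, using the value at $u=0$ instead of the expansion at infinity. Put
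$$\gamma_j=q^{\ell-2j}\alpha(0)+\kappa\,q^{2j-\ell}\delta(0).$$
Then $\tau(0,t)=\gamma_0$. Since $\delta(0)=q^{2\Lambda}\alpha(0)\ne0$,
$$\gamma_j-\gamma_0=q^{-\ell}\delta(0)\,(q^{2j}-1)\bigl(\kappa-q^{2(\ell-j-\Lambda)}\bigr).\tag{2.2}$$
In the next two lemmas assume that $\kappa\ne q^{2(\ell-j-\Lambda)}$ for $j=1,\dots,\ell$. Then $\gamma_j\ne\gamma_0$ for these $j$.

**(2.3) Lemma.** *If $\tau(u,t)=\tau(u,t')$, then $t$ and $t'$ lie in the same orbit.*

*Proof.* The polynomial $Q=Q_t/Q_t(0)-Q_{t'}/Q_{t'}(0)$ satisfies (2.1) and vanishes at $0$. If $Q\ne0$, this zero has order $j$ with $1\le j\le\ell$. The coefficient of $u^j$ in (2.1) then gives $\gamma_0=\gamma_j$, which is impossible. $\square$

**(2.4) Lemma.** *For every admissible offdiagonal solution $t$ we have $w(t)\ne0$.*

*Proof.* On $\mathbb C[\xi]$ consider multiplication by $\xi$ and the operator $\sigma:\xi^j\mapsto q^{-j}\xi^j$. The matrix
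$$K=\begin{pmatrix}\sigma&\xi\\0&\sigma^{-1}\end{pmatrix}$$
satisfies (1.1), since each entry of that relation is either trivial or equivalent to $\sigma\xi=q^{-1}\xi\sigma$. (This is the familiar triangular solution of [RTF].) On $\mathbb C[\xi]\otimes V$ the entries of $K$ commute with those of $\mathrm T(u)$. Therefore
$$M(u)=K\,\mathrm T(u)=\begin{pmatrix}\sigma A(u)+\xi C(u)&\sigma B(u)+\xi D(u)\\ \sigma^{-1}C(u)&\sigma^{-1}D(u)\end{pmatrix}$$
satisfies (1.1) too. Apply Theorem 2.1 with $\Omega=1\otimes v$, and write
$$M_{12}(t_1)\cdots M_{12}(t_\ell)\,\Omega=\sum_{j=0}^\ell\xi^j\otimes X_j,\qquad X_j\in V_{[\ell-j]}.$$
Here $X_0=w(t)$ and $X_\ell=\delta(t_1)\cdots\delta(t_\ell)\,v\ne0$. Take the least $j$ with $X_j\ne0$. The coefficient of $\xi^j$ in the eigenvector equation is
$$\bigl(q^{-j}A(u)+\kappa\,q^{j}D(u)\bigr)X_j=\tau(u,t)\,X_j.\tag{2.3}$$
The matrices $T_m(0)$ are lower triangular, so $A(0)$ and $D(0)$ act on $V_{[k]}$ as $q^k\alpha(0)$ and $q^{-k}\delta(0)$. At $u=0$, equation (2.3) thus reads $\gamma_j=\gamma_0$. Hence $j=0$, that is, $w(t)\ne0$. $\square$

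**(2.5) Lemma.** *Assume (i) and (ii). For generic $\kappa$ there are at least $\dim V_{[\ell]}$ orbits of nondegenerate admissible offdiagonal solutions.*

*Proof.* For $\nu\in\mathcal Z_\ell$ let $t^\nu$ have coordinates $t_{m,s}=q^{2s}x_m$, $0\le s<\nu_m$. They are nonzero and distinct. By (i), exactly one linear factor of $F_{m,s}$ vanishes at $t^\nu$: it is $t_{m,0}-x_m$ for $s=0$, and $t_{m,s}-q^2t_{m,s-1}$ for $s>0$. By (i) and (ii), the only factor of $G_{m,s}$ that can vanish near $t^\nu$ is $q^2t_{m,s}-t_{m,s+1}$. It is present only if $s+1<\nu_m$, and then it divides $F_{m,s+1}$. These are the facts on which the proof of Lemma 1.5 rests, and the remainder of that proof applies word for word. $\square$

*Proof of Theorem 2.2.* Repeat the proof of Theorem 1.2 with Lemmas 2.3, 2.4, 2.5 in place of Lemmas 1.3, 1.4, 1.5. $\square$

## 3. Completeness of Bethe vectors at roots of unity

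Let $q^2$ be a primitive $N$-th root of unity, $N\ge2$. We keep the notation of Section 2 and suppose that $f^N=0$ in every $V_m$. Then $N_m\le N$, and $V$ is again graded by the level. We assume (i) and (ii), which follow from well separatedness as defined in [TV1, Section 5].

**(3.1) Theorem.** *For generic $\kappa$, claims a) and c) of Theorem 1.2 hold.*

The proof of Lemma 2.5 is unchanged. The one new feature is that (2.2) vanishes when $N$ divides $j$. We exclude the finitely many values $\kappa=q^{2(i-\Lambda)}$, $i\in\mathbb Z$, and replace Lemma 2.3 by the following statement.

**(3.2) Lemma.** *Let $j\ge0$ be divisible by $N$. Let $t$ and $t'$ be admissible offdiagonal solutions with $\ell$ and $\ell-j$ coordinates. If $\tau(u,t)=q^j\tau(u,t')$, then $j=0$ and $t,t'$ lie in the same orbit.*

*Proof.* Since $q^{2j}=1$, both $Q_t$ and $Q_{t'}$ satisfy (2.1). Eliminating $\tau$, we find that
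$$Y(u)=Q_t(u)\,Q_{t'}(q^2u)-Q_t(q^2u)\,Q_{t'}(u)$$
obeys
$$q^\ell\alpha(u)\,Y(q^{-2}u)=\kappa\,q^{-\ell}\delta(u)\,Y(u).$$
A lowest term of degree $i$ in $Y$ would force $\kappa=q^{2(\ell-i-\Lambda)}$, so $Y=0$. By admissibility $Q_t(u)$ and $Q_t(q^2u)$ are coprime, hence $Q_t$ divides $Q_{t'}$. Comparing degrees gives $j=0$ and $Q_t=Q_{t'}$. $\square$

*Proof of Theorem 3.1.* Take $\kappa$ for which Lemma 2.5 holds at all levels up to $\ell$, and use induction on the level. Let $t$ be an admissible offdiagonal solution, and choose $j$ as in the proof of Lemma 2.4. As there, $\gamma_j=\gamma_0$, so $N$ divides $j$ by (2.2). Equation (2.3) becomes
$$q^j\,\mathcal T(u)X_j=\tau(u,t)X_j.$$
If $j>0$, then $V_{[\ell-j]}$ has a base of Bethe vectors by induction. So $\tau(u,t)=q^j\tau(u,t')$ for an admissible offdiagonal solution $t'$ with $\ell-j$ coordinates, contrary to Lemma 3.2. Thus $w(t)\ne0$.

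By Lemma 3.2 with $j=0$, different orbits in $\mathfrak C$ have different eigenvalues. The Bethe vectors are therefore linearly independent, and the $\dim V_{[\ell]}$ orbits of Lemma 2.5 exhaust $\mathfrak C$. $\square$

*Remark.* Theorem 5.1 of [TV1] also allows $f^Nv_m$ to be a nonzero multiple of $v_m$. The Bethe ansatz equations do not involve this multiple, so claim a) and the equality $\#\mathfrak C=\#\mathcal Z_\ell$ persist. In the product of Verma modules that covers $V$, the vector $w(t)$ is homogeneous of level $\ell$. Its image in $V$ therefore differs from the one for $f^N=0$ only by monomials of lower level. Hence the Bethe vectors form a base at level $\ell$ modulo lower levels, and those for all $\ell$ together form a base of $V$. For $\ell\ge N$ the statement in [TV1] has to be read in this sense: already for $n=1$ and $\ell=N$, the vector $f^Nv_1$ is nonzero while $\mathcal Z_\ell$ is empty.
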